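\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\H}{\mathcal H^1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Maximal distance minimizers for closed curves in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{maximal distance minimizer} for a compact set $M\subset\R^d$ and $r>0$ is a shortest compact connected set that comes within distance $r$ of every point of $M$. We find all minimizers when $r$ is small and $M$ is any piecewise $C^1$ simple closed curve with angles greater than $2\pi/3$. The curve need not be convex or planar. Each minimizer is a taut loop along $M$ with a piece of length $2r$ removed. The angle $2\pi/3$ cannot be lowered.
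\end{abstract}

\section{Introduction}

Fix $d\ge2$ and $r>0$. A compact set $\Sigma\subset\R^d$ \emph{covers} a point $b$ if $\dist(b,\Sigma)\le r$. The next problem goes back to~\cite{BOS,MPS,PS}; see~\cite{survey} for a survey.

\begin{problem}
Given a compact set $M\subset\R^d$, find the continua (compact connected sets) of least length $\H$ that cover all points of $M$.
\end{problem}

Solutions exist and have finite length~\cite{PS}. We call them \emph{minimizers} and write $\Lambda_r$ for their length. The results closest to ours are the following.
\begin{itemize}
\item Cherkashin and Teplitskaya~\cite{CT} solved the problem for convex planar curves with radius of curvature greater than $5r$. A minimizer is then an arc of the inner parallel curve extended by two tangent segments.
\item Cherkashin, Gordeev, Strukov and Teplitskaya~\cite{CGST} treated rectangles for small $r$. There a minimizer branches near each vertex.
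\item Basok, Cherkashin and Teplitskaya~\cite{BCT} gave examples in $\R^d$ in which $M$ is built from a prescribed minimizer.
\item For general curves, the order of magnitude of $\Lambda_r$ and the convergence of minimizers as $r\to0$ were studied in~\cite{ACMN,AGN}.
\end{itemize}
Finding the minimizers for further explicit sets is Question~1.3 in the problem list~\cite{T}. To our knowledge, it was open for smooth closed curves that are not convex or not planar. We solve it for all such curves when $r$ is small.

Let $m\colon\R\to\R^d$ be the $L$-periodic arc length parametrization of a closed curve $M$. A \emph{loop based at $s$} is a map $g\colon[s,s+L]\to\R^d$ of bounded variation such that
\[
g(s)=g(s+L)=m(s),\qquad |g(u)-m(u)|\le r\quad\text{for all }u.
\]
Its \emph{trace} is the unique $1$-Lipschitz curve $\gamma\colon[0,\Var g]\to\R^d$ with $\gamma(\Var(g;[s,u]))=g(u)$. In other words, the jumps of $g$ are filled with segments. Let $\ell_r$ be the least variation of a loop, over all $s$. It is attained, by Helly's selection theorem. For fixed $s$ this is a convex problem, a vector version of the classical taut string problem.

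\begin{definition}
A \emph{horseshoe} is a set $\gamma([r,\ell_r-r])$, where $\gamma$ is the trace of a loop of variation $\ell_r$.
\end{definition}

For the curves of~\cite{CT}, these are the horseshoes of that paper with the gap in an optimal place.

\begin{theorem}\label{main}
Let $M\subset\R^d$ be a piecewise $C^1$ simple closed curve whose angles at the corners, if there are any, are greater than $2\pi/3$. For $0<r<r_0(M)$ the minimizers are exactly the horseshoes. They are simple arcs, and $\Lambda_r=\ell_r-2r$.
\end{theorem}

The last equality fails for every polygon with an angle less than $2\pi/3$ (Proposition~\ref{sharp}). The same angle appears in the work of Rubinstein, Thomas and Wormald~\cite{RTW} on Steiner trees with terminals on a given curve. For a $C^3$ curve with positive curvature $\kappa$, Theorem~\ref{main} gives
\begin{equation}\label{expansion}
\Lambda_r=L-\Big(2+\int_M\kappa\Big)r+\frac43\sqrt{2\min\kappa}\;r^{3/2}+O(r^2).
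\end{equation}

We prove a more general statement, which is uniform in $M$ and $d$. A \emph{wedge} is a continuous map $\omega\colon\R\to\R^d$ whose derivative is a constant unit vector $e_-$ before some break parameter and a constant unit vector $e_+$ after it. Its \emph{turn} is the angle between $e_-$ and $e_+$, which may be zero.

\begin{definition}
A continuous $L$-periodic curve $m$ with $L\ge4r/\eps$ is \emph{$(\theta,\eps)$-flat at scale $r$} if
\begin{itemize}
\item[(F1)] for every $s$ there is a wedge $\omega$ with turn at most $\theta$ such that $|m-\omega|\le\eps r$ on $[s-r/\eps,s+r/\eps]$;
\item[(F2)] $|m(s)-m(t)|\ge r/(2\eps)$ whenever $\dist(s-t,L\Z)\ge r/\eps$.
\end{itemize}
It is \emph{strongly} flat if it is parametrized by arc length and the wedge in (F1) also satisfies $|m'-\omega'|\le\eps$ almost everywhere on the same interval.
\end{definition}

\begin{theorem}\label{uniform}
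For every $\theta\in(0,\pi/3)$ there is $\eps>0$, independent of $d$, with the following properties.
\begin{itemize}
\item[(i)] If $m$ is $(\theta,\eps)$-flat at scale $r$, then every minimizer for $M=m(\R)$ is a simple arc.
\item[(ii)] If $m$ is strongly $(\theta,\eps)$-flat at scale $r$, then the minimizers are exactly the horseshoes, and $\Lambda_r=\ell_r-2r$.
\end{itemize}
\end{theorem}

Part (ii) applies to every closed curve whose reach is at least an absolute constant times $r$. Part (i) also applies to some curves of infinite length, such as flat von Koch snowflakes.

\paragraph{Structure of the paper.} Sections~\ref{enclosing}--\ref{global} prove Theorem~\ref{uniform}. Section~\ref{applications} derives Theorem~\ref{main} and the other consequences.

\paragraph{Outline of the proof.} In Section~\ref{enclosing} we show that a minimizer stays near $M$, close it up by adding length at most $2r$, and find many cross-sections that it meets only once. Closing the gap and finding such cross-sections by the coarea inequality are devices from~\cite[Section~4.1]{CGST}. Reconnecting two parts through a point that both cover was used already in~\cite{CT}. Those papers then rely on planar convexity.

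We use a blow-up instead. In Section~\ref{blowup} we show that, at scale $r$, the closed-up minimizer converges to a translate of a wedge. In Section~\ref{local} we show that a side branch of length $\lambda$ can be deleted and the covering restored at a cost of about $|e_+-e_-|\lambda$. This is a gain when the turn is less than $\pi/3$. In Section~\ref{global} the nearest point map identifies the remaining arc with a horseshoe.

\subsection{Notation}

We write $B_\rho(T)$ for the open $\rho$-neighborhood of $T$ and $[ab]$ for a segment. The letter $C$ denotes absolute constants. We use two standard facts. A continuum of finite length is arcwise connected and locally arcwise connected~\cite[Chapter~3]{Fal}. If a real or circle valued function $\sigma$ is locally $c$-Lipschitz, then $\int\#(X\cap\sigma^{-1}(s))\,ds\le c\,\H(X)$ (the coarea inequality,~\cite[2.10.25]{Fed}).

In Sections~\ref{enclosing}--\ref{global} we take $r=1$, and $m$ is $(\theta,\eps)$-flat with $\eps$ small. We write $\Lambda=\Lambda_1$ and $\ell=\ell_1$. Since $\cos(\theta/2)>0.86$, condition (F1) gives
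\begin{equation}\label{chord}
0.86|s-t|-2\eps\le|m(s)-m(t)|\le|s-t|+2\eps\qquad\text{for }|s-t|\le2/\eps.
\end{equation}

\section{Closing up a minimizer}\label{enclosing}

Put $K=10^4$, $\rho=K+41$ and $N=\overline{B_\rho(M)}$. We first need a coordinate along $M$.

\begin{lemma}
There is a locally $\frac32$-Lipschitz map $\sigma\colon N\to\R/L\Z$ such that
\begin{equation}\label{sigma}
\dist(\sigma(p),u)\le\tfrac32|p-m(u)|+3\eps\qquad\text{whenever }|p-m(u)|\le\rho+1.
\end{equation}
\end{lemma}

\begin{proof}
Given $p$, choose $u$ with $|p-m(u)|\le\rho+1$. Let $\sigma(p)$ be the minimum of $h(t)=t+\frac32|p-m(t)|$ over $|t-u|\le1/\eps$. By~\eqref{chord},
\[
h(t)\ge u+0.29|t-u|-\tfrac32|p-m(u)|-3\eps .
\]
Comparison with $h(u)$ gives~\eqref{sigma} and shows that the minimum is attained within $11(\rho+2)$ of $u$. By (F2) and~\eqref{chord}, two choices of $u$ differ by at most $3(\rho+2)$ modulo $L$. Hence $\sigma(p)$ is well defined modulo $L$. Locally it is a minimum of $\frac32$-Lipschitz functions.
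\end{proof}

In particular, $|p-m(\sigma(p))|\le3\rho$ on $N$, and \emph{a point that covers $m(u)$ has $\sigma\in(u-2,u+2)$}.

Call $X\subset N$ an \emph{enclosure} if it is a continuum of finite length, covers $M$, and contains a closed path on which $\sigma$ has nonzero degree. An enclosure meets every level set of $\sigma$. A number $s$ is a \emph{cut} if $X\cap\sigma^{-1}(s)$ is a single point, which we denote by $a_s$. For any set $Y\subset N$ put $Y[s,t]=Y\cap\sigma^{-1}([s,t])$.

If $s<t\le s+L$ are cuts, then $X[s,t]$ is a continuum. Indeed, a part of the closed path joins $a_s$ to $a_t$ in this set. Also, an arc in $X$ from any point of $X[s,t]$ to $a_s$ stays in the set until it first meets $a_s$ or $a_t$.

\begin{lemma}\label{pieces}
Let $X$ be an enclosure.
\begin{itemize}
\item[(i)] $\H(X\setminus\overline{B_K(M)})\le20(\H(X)-\Lambda)$.
\item[(ii)] If $\H(X)\le\Lambda+2$, then every interval of length $K$ contains a cut.
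\end{itemize}
\end{lemma}

\begin{proof}
Partition $\R/L\Z$ into intervals with lengths between $20$ and $40$. Call such an interval $I$ \emph{light} if $\H(X\cap\sigma^{-1}(I))\le1.1|I|$. By the coarea inequality, the cuts in a light interval have measure at least $0.35|I|\ge7$. So it contains cuts $s,s'$ with $s'-s>4$. The continuum $X[s,s']$ has length at most $44$ and covers $m(\frac{s+s'}2)$. Hence $|a_s-m(s)|\le70$. Choose one such $s$ in each light interval. The chosen cuts divide $X$ into \emph{pieces}.

A piece $X[s,t]$ has length $\lambda\ge1.1(t-s-80)$. Inscribe a polygonal line in $m|_{[s-2,t+2]}$ with parameter steps between $1/2$ and $1$, and join its ends to $a_s$ and $a_t$. The resulting continuum covers every point of $M$ that the piece covers. Its length is at most
\[
1.01(t-s+4)+146\le0.92\lambda+231 .
\]
Call the piece \emph{long} if $\lambda>8000$; then this length is at most $0.95\lambda$. If there is no light interval, regard $X$ as a single long piece. A closed inscribed polygon then gives the same bound.

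Replacing all long pieces at once yields a continuum that covers $M$, so its length is at least $\Lambda$. Hence the long pieces have total length at most $20(\H(X)-\Lambda)$. All other pieces lie in $B_K(M)$ and have $t-s<K$. This proves (i). In case (ii) there can be no long pieces.
\end{proof}

A \emph{link} is a set $[y_-y]\cup[yy_+]$ with $y\in M$ and $|y_\pm-y|\le1$. Its \emph{ends} are $y_\pm$ and its \emph{center} is $y$.

\begin{lemma}\label{link}
Every minimizer $\Sigma$ lies in $N$, and there is a link $J$ with ends in $\Sigma$ such that $\Sigma\cup J$ is an enclosure.
\end{lemma}

\begin{proof}
Consider the components of $\Sigma\cap N$ that cover at least one point of $M$. If $\Sigma\not\subset N$, each of them reaches distance $\rho$ from $M$, so it has length at least $41$ outside $\overline{B_K(M)}$. In any case their number $n$ is finite. They cover closed subsets of the connected set $M$. So $n-1$ links join them into a continuum $X_0\subset N$ that covers $M$.

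One more link makes $X_0$ an enclosure. This is clear if it is one already. Otherwise $\sigma|_{X_0}$ lifts to a continuous real function $\tilde\sigma$. For $j\in\Z$, let $F_j$ be the set of $u\in\R$ such that some $p\in X_0$ covers $m(u)$ and satisfies $|\tilde\sigma(p)-u-jL|\le2$. These compact sets form a locally finite cover of $\R$, so two of them share a point $u$. The corresponding link with center $m(u)$, together with an arc in $X_0$, is a closed path of nonzero degree.

The enclosure obtained has length at most $\Lambda+2n$. If $\Sigma\not\subset N$, Lemma~\ref{pieces}(i) gives $41n\le40n$. So $\Sigma\subset N$ and $X_0=\Sigma$.
\end{proof}

From now on $X=\Sigma\cup J$, and $y=m(s_0)$ is the center of $J$. We use only cuts at distance more than $2$ from $s_0+L\Z$. By Lemma~\ref{pieces}(ii), every interval of length $3K$ contains one. For such cuts $s<t<s+L$, the following replacements keep $\Sigma$ connected.
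\begin{itemize}
\item If $s_0\notin[s,t]$ modulo $L$, then $\Sigma[s,t]=X[s,t]$ may be replaced by any continuum containing $a_s$ and $a_t$.
\item If $s_0\in[s,t]$, then $\Sigma[t,s+L]=X[t,s+L]$ is connected. So $\Sigma[s,t]$ may be replaced by two continua, one containing $a_s$ and the other containing $a_t$.
\end{itemize}

\section{The blow-up}\label{blowup}

Theorem~\ref{uniform} is proved by contradiction. So we fix $\theta$ and consider a sequence of flat curves with $\eps\to0$, each with a minimizer and a \emph{marked} parameter. We omit the index, and we pass to subsequences freely. All limits and $o(\cdot)$ refer to this sequence.

Shift the marked parameter to $0$ and take the wedge given by (F1) at $0$. If its break parameter stays bounded, shift again to put the break at $0$. Otherwise the break goes to infinity. After applying isometries we have
\[
m\to\omega\ \text{ uniformly on bounded intervals},\qquad
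\omega(u)=\begin{cases}ue_-,&u\le0,\\ ue_+,&u\ge0,\end{cases}
\]
with fixed unit vectors $e_\pm\in\R^2$. For strongly flat curves, also $m'\to\omega'$ in $L^\infty$ on bounded intervals. The marked parameter stays bounded. Put
\[
v=e_+-e_-,\qquad q=|v|\le2\sin(\theta/2)<1 .
\]
If $q=0$ we write $e=e_\pm$. We take $s_0\in[-L/2,L/2]$. The dimension may vary along the sequence. We may assume that $E=\R^{\min(d,3)}\subset\R^d$ does not vary, and all limits will lie in $E$.

For cuts $s<0<t$ put $D(s,t)=\ip{a_t}{e_+}-\ip{a_s}{e_-}$.

\begin{lemma}\label{limit}
After isometries that fix $\omega$, there are cuts $S\to-\infty$, $T\to+\infty$ and a vector $w\in E$, $|w|\le1$, with the following properties.
\begin{itemize}
\item[(a)] The set $X[S,T]$ contains an arc $P$ from $a_S$ to $a_T$ with $\H(X[S,T]\setminus P)\to0$. This arc has an arc length parametrization $x$ with $x(0)\to w$ and $\int|x'-\omega'|^2\to0$.
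\item[(b)] If $q>0$, then $w=v/q$.
\item[(c)] If $s_0\in[S,T]$, then $\H(\Sigma[S,T])\le D(S,T)-q-2+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W\to\infty$ so slowly that $\eps W\to0$ and $|m-\omega|\to0$ uniformly on $[-4W,4W]$. Fix a point $z\in\Sigma$ that covers $m(0)$.

\emph{Step 1: a lower bound.} Let $s<-2$ and $t>2$ be cuts in $[-3W,3W]$. Take an arc $P\subset X[s,t]$ from $a_s$ to $a_t$, and put $\lambda=\H(X[s,t]\setminus P)$. Follow an arc in $X[s,t]$ from $z$ until it first meets $P$. Parametrize $P$ by arc length so that the meeting point is $x(0)$. Then $|z-x(0)|\le\lambda$. The arc $P$ passes, in order, through the points of all intermediate cuts. In particular $\sigma(x(0))$ is bounded. We have
\[
\frac12\int|x'-\omega'|^2=\int(1-\ip{x'}{\omega'})=\H(P)-D(s,t)+\ip{x(0)}v ,
\]
and therefore
\begin{equation}\label{excess}
\frac12\int|x'-\omega'|^2+(1-q)\lambda+\big(q-\ip zv\big)\le\H(X[s,t])-D(s,t)+q .
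\end{equation}
The third term on the left is at least $-o(1)$. Replacing $\Sigma[s,t]$ by $\omega([s-2,t+2])$, joined to $a_s$ and $a_t$, shows that $\H(X[s,t])\le t-s+C$. Also $D(s,t)\ge t-s-C$. So the right side of~\eqref{excess} is at most $C$.

\emph{Step 2: the choice of $S$ and $T$.} Apply Step 1 with $s\le-2W$ and $t\ge2W$. Consider triples of cuts $S'<S<S''$ in $[-2W,-W]$ with both gaps between $10$ and $10+3K$, and with $s_0\notin[S',S'']$. We can choose an unbounded number of such triples with disjoint intervals $[S',S'']$. For one of them, $X[S',S'']$ contributes $o(1)$ to the first two terms of~\eqref{excess}.

The subarc of $P$ in this set has length $\ip{a_{S''}-a_{S'}}{e_-}+o(1)\le C$. By the Cauchy--Schwarz inequality, $X[S',S]$ and $X[S,S'']$ are at Hausdorff distance $o(1)$ from two segments that start at $a_S$ in the directions $-e_-$ and $e_-$. Both segments are longer than $6$, since $\sigma$ is locally $\frac32$-Lipschitz.

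As $X[S',S'']$ covers $m(S)$, the point $a_S$ is within $1+o(1)$ of the line $\R e_-$. Let $\omega(\xi)$ be its projection to that line. Then $|\xi-S|<2$ by~\eqref{sigma}. Fix a small $\eta>0$. For $u\in[S-2,\xi-\eta]$, the first segment is closer to $\omega(u)$ than the second, by a positive margin depending only on $\eta$. The points of $X$ nearest to $m(u)$ lie in $X[S',S'']$, so they lie in $X[S',S]\subset\Sigma$.

Choose $T\in[W,2W]$ in the same way, and let $\omega(\zeta)$ be the projection of $a_T$ to $\R e_+$. Then $D(S,T)=\zeta-\xi$. We have shown that a replacement for $\Sigma[S,T]$ only needs to cover $m([\xi-\eta,\zeta+\eta])$.

\emph{Step 3: a competitor.} Move $a_S$ and $a_T$ towards their projections by at most $3\eta$, to points $a'$ and $a''$ within $1-2\eta$ of these projections. Put $w_0=v/q$ if $q>0$, and $w_0=0$ otherwise. Let $h$ be the piecewise affine function with
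\[
h(\xi)=a'-\omega(\xi),\qquad h(\pm W/2)=0,\qquad h(0)=(1-2\eta)w_0,\qquad h(\zeta)=a''-\omega(\zeta).
\]
Then $|h|\le1-2\eta$, so the curve $\omega+h$ covers $m([\xi-\eta,\zeta+\eta])$. Since $h(\xi)\perp e_-$ and $h(\zeta)\perp e_+$, its length is at most
\[
\int_\xi^\zeta\big(1+\ip{\omega'}{h'}+\tfrac12|h'|^2\big)=D(S,T)-(1-2\eta)q+O(1/W).
\]
Add the segments $[a_Sa']$ and $[a''a_T]$. If $s_0\in[S,T]$, we may also delete the part with $|u+W/2|<1-\eta$. This preserves the covering and saves $2-2\eta-o(1)$.

The cuts $S,T$ do not depend on $\eta$. Letting $\eta\to0$, we obtain (c) from the minimality of $\Sigma$. Whether or not $s_0\in[S,T]$, we also obtain $\H(X[S,T])\le D(S,T)-q+o(1)$.

Thus, for the cuts $S,T$, all three terms on the left of~\eqref{excess} tend to zero. After an isometry fixing $\R^2$ we have $z\in E$, and $z\to w$ with $|w|\le1$ and $\ip wv=q$. This gives (a) and (b).
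\end{proof}

Put $\Gamma=\omega(\R)+w$. By (F2) and~\eqref{chord}, the part of $X$ in any fixed ball eventually lies in $X[S,T]$. So $X\to\Gamma$ and $M\to\omega(\R)$, locally in the Hausdorff sense. In particular, bounded sequences of points of $X$ or of $M$ have convergent subsequences.

\begin{lemma}\label{contact}
Suppose that $b\in\omega(\R)$, $p\in\Gamma$ and $|p-b|=\dist(b,\Gamma)=1$. Then $p-b=w$. If $q>0$, then also $b=0$.
\end{lemma}

\begin{proof}
The point $b+w\in\Gamma$ is within distance $1$ of $b$, so it is a nearest point to $b$. If $q=0$, the nearest point is unique. If $q>0$, then $\ip w{e_\pm}=\pm q/2\ne0$. So $b+w$ is not interior to a ray of $\Gamma$, which means that $b=0$. Finally, $|w+\omega(u)|^2=1+q|u|+u^2$ gives $p=w$.
\end{proof}

\section{The local structure of a minimizer}\label{local}

We keep the sequence of Section~\ref{blowup}, and let $s<t$ be any bounded sequences of cuts. The lemmas below hold for all sufficiently late terms of a subsequence. We say that $X[s,t]$ is \emph{monotone} if it is a subarc of $P$ and
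\begin{equation}\label{monotone}
\ip{x(\tau')-x(\tau)}{m(u')-m(u)}>0
\end{equation}
whenever $\tau<\tau'$ are parameters of this subarc and $s\le u<u'\le t$.

\subsection{Away from the gap}

Suppose that $|s_0|\to\infty$. Then $\Sigma$ and $X$ eventually agree in every fixed ball. Fix $R\ge10$, and put $B_R=B_R(0)$ and $I=[-5R,5R]$. The next lemma bounds the cost of restoring the covering after a small change of $\Sigma$.

\begin{lemma}\label{repair}
Let $\Sigma^\circ$ be a continuum that agrees with $\Sigma$ outside $B_R$ and is at Hausdorff distance at most $\lambda$ from $\Sigma$, where $0<\lambda\to0$. Suppose that $\Sigma^\circ$ is the union of a set $Z$ with $\H(Z\cap B_{3R})\to0$ and a unit speed curve $x^\circ$. Suppose also that the domain of $x^\circ$ tends to $I$, that $x^\circ(0)\to w$, and that $\int|(x^\circ)'-\omega'|^2\to0$. Then
\[
\Lambda\le\operatorname{length}(x^\circ)+\H(Z)+(q+o(1))\lambda .
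\]
\end{lemma}

\begin{proof}
Fix $c>1$. Take a $1$-Lipschitz function $\chi$ with values in $[0,1]$ that equals $1$ on $B_{2R}$ and $0$ outside $B_{3R}$. Put $\Phi(p)=p-c\lambda\chi(p)w$.

We claim that $\Phi(\Sigma^\circ)$ covers $M$. Suppose that $b\in M$ is not covered, and let $p\in\Sigma^\circ$ be nearest to $b$. Then $|p-b|\le1+\lambda$. If $\chi(p)<1$, then $b$ is covered by $\Sigma\setminus B_R$, so $|p-b|\le1$. In both cases
\[
1-c\lambda\le|p-b|\le1+\lambda\chi(p).
\]
Since $b$ is not covered, $\chi(p)>0$. So $p$ and $b$ stay bounded, and their limits satisfy the assumptions of Lemma~\ref{contact}. Hence $p-b\to w$ and $|w|=1$. But then
\[
|\Phi(p)-b|=|p-b|-(c+o(1))\lambda\chi(p)\le1,
\]
a contradiction.

The map $\Phi$ is $(1+c\lambda)$-Lipschitz and is the identity outside $B_{3R}$. So it increases the length of $Z$ by $o(\lambda)$. It increases the length of $x^\circ$ by at most
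\[
-c\lambda\int\ip{(x^\circ)'}w(\chi\circ x^\circ)'+O(\lambda^2)
=-c\lambda\int\ip{\omega'}w(\chi\circ x^\circ)'+o(\lambda)
=c\lambda\ip vw+o(\lambda).
\]
Here we used that $\chi\circ x^\circ$ equals $1$ at $0$ and vanishes at both ends. It remains to recall that $\ip vw=q$ and that $c>1$ was arbitrary.
\end{proof}

\begin{lemma}\label{far}
The set $\Sigma[s,t]=X[s,t]$ is an arc from $a_s$ to $a_t$. For strongly flat curves it is monotone.
\end{lemma}

\begin{proof}
If $X[s,t]\not\subset P$, then $\lambda=\H(X[s,t]\setminus P)$ is positive and tends to zero. Delete $X[s,t]\setminus P$ from $\Sigma$. Every deleted point is within $\lambda$ of $P\cap X[s,t]$. Lemma~\ref{repair}, with $R$ large and $x^\circ=x|_I$, gives $\Lambda\le\Lambda-\lambda+(q+o(1))\lambda$. This contradicts $q<1$. So $X[s,t]$ is a subarc of $P$. Now let the curves be strongly flat.

\emph{Case $q=0$.} The chords of $m|_{[s,t]}$ have direction $e+o(1)$. So it suffices to exclude parameters $\tau_1<\tau_2$ of the subarc such that
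\[
\ip\Delta e<\lambda/2,\qquad\text{where }\Delta=x(\tau_2)-x(\tau_1),\quad\lambda=\tau_2-\tau_1 .
\]
For such parameters $\lambda\to0$, by Lemma~\ref{limit}(a). By the first part of the proof, applied to a larger interval, nothing branches off $x([\tau_1-1,\tau_2])$. Replace this arc by the curve
\[
x(\tau)+(\tau-\tau_1+1)\Delta,\qquad\tau\in[\tau_1-1,\tau_1],
\]
which has the same ends. The length changes by at most $-\lambda+\ip\Delta e+o(\lambda)\le-\lambda/2+o(\lambda)$. The set moves by at most $\lambda$ in the Hausdorff distance.

Let $x^\circ$ be the modified curve $x|_I$, parametrized by arc length. The quantity $\frac12\int|(x^\circ)'-e|^2$ is its length minus its displacement in the direction $e$, so it still tends to zero. Lemma~\ref{repair} gives $\Lambda\le\Lambda-\lambda/2+o(\lambda)$, a contradiction.

\emph{Case $q>0$.} We may enlarge the interval so that $s<-10$ and $t>10$. The arc $X[s,t]$ contains the point $z$ from the proof of Lemma~\ref{limit}, which covers $m(0)$ and tends to $w$. Replace the arc by $[a_sz]\cup[za_t]$. The new set still converges to $\Gamma$. By Lemma~\ref{contact}, a point of $M$ that it fails to cover must be $m(u)$ with $u\to0$. But for such $u$, strong flatness gives
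\[
|m(u)-z|^2=|m(0)-z|^2-(q+o(1))|u|\le1 .
\]
So the new set covers $M$, and minimality forces $X[s,t]=[a_sz]\cup[za_t]$. Now both $x'$ and $m'$ are uniformly within $o(1)$ of the set $\{e_-,e_+\}$. Since $\ip{e_-}{e_+}>1/2$, we get~\eqref{monotone}.
\end{proof}

\subsection{Near the gap}

\begin{lemma}\label{near}
Suppose that $s_0$ stays bounded and $s+10<s_0<t-10$. Then $\Sigma[s,t]$ consists of two disjoint segments, which start at $a_s$ and $a_t$. For strongly flat curves,
\[
X[s,t]=[a_sy]\cup[ya_t],\qquad \Sigma[s,t]=X[s,t]\setminus B_1(y),
\]
and $X[s,t]$ is monotone.
\end{lemma}

\begin{proof}
The limit $y_*$ of $y$ lies in both $\Gamma$ and $\omega(\R)$. If $q>0$ these sets are disjoint, because $\Gamma$ is a translate of $\omega(\R)$ along the bisector. So $q=0$ and $\Gamma=\R e$.

Every point of $\Sigma[S,T]$ is joined within this set to $a_S$ or to $a_T$. By Lemma~\ref{limit}(c), the projections to $\R e$ of the components of these two points are at distance at least $2-o(1)$. The link $J\subset\overline{B_1(y)}$ meets both components, since $X[S,T]$ is connected. Hence the ends of the gap between the projections tend to $y_*-e$ and $y_*+e$.

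It follows that $\Sigma[s,t]$ has two components $Q_-\ni a_s$ and $Q_+\ni a_t$, and both meet $J$. They converge to nondegenerate segments that end at $y_*-e$ and $y_*+e$. By Lemma~\ref{limit}(a) their lengths converge as well. Locally, $\Sigma$ converges to $\R e\setminus B_1(y_*)$. So if a replacement of $Q_\pm$ with the same limits leaves a point $b\in M$ uncovered, then $b\to y_*$.

Let $z_1$ be a point of $Q_-$ farthest from $a_s$. Let $f$ be the unit vector from $a_s$ towards $z_1$, and put $G=\H(Q_-)-|z_1-a_s|$. Then $f\to e$ and $G\to0$. For $p\in Q_-$ we have $\ip{z_1-p}f\ge0$ and
\begin{equation}\label{tip}
|z_1-p|\le\ip{z_1-p}f+2G .
\end{equation}
To see this, take an arc in $Q_-$ from $a_s$ to $z_1$, of length $|z_1-a_s|+G_1$. Each of its points $p'$ satisfies $|z_1-p'|\le\ip{z_1-p'}f+G_1$, and $p$ is within $G-G_1$ of such a point.

Suppose that $G>0$. Replace $Q_-$ by the shorter set $[a_sz_2]$, where $z_2=z_1+\frac G2f$. By minimality some $b\in M$ becomes uncovered. It was covered by some $p\in Q_-$, and $b\to y_*$, $p\to y_*-e$. By~\eqref{tip} we have $|z_2-p|\le5\ip{z_2-p}f$. Hence
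\[
|z_2-b|^2-|p-b|^2=\ip{z_2-p}{z_2+p-2b}=\ip{z_2-p}{-2f+o(1)}<0 .
\]
So $z_2$ covers $b$, a contradiction. Thus $Q_-$ is a segment, and so is $Q_+$.

For strongly flat curves, replace $Q_-$ and $Q_+$ by $[a_sy]\setminus B_1(y)$ and $[ya_t]\setminus B_1(y)$. If $u-s_0\to0$, the squared distance from $m(u)$ to the appropriate tip is $1-(2+o(1))|u-s_0|\le1$. So $M$ is still covered. The two new segments are the unique shortest continua that join $a_s$ and $a_t$ to $\overline{B_1(y)}$. Therefore they coincide with $Q_-$ and $Q_+$, and their tips are the ends of $J$. Both have direction $e+o(1)$, which gives~\eqref{monotone}.
\end{proof}

\section{From arcs to horseshoes}\label{global}

\begin{lemma}\label{covers}
If $m$ is strongly flat and $\eps$ is small enough, then every horseshoe covers $M$. In particular $\Lambda\le\ell-2$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\eps\to0$. Let $g$ be the optimal loop, extended periodically. Mark its base $s$ and normalize as in Section~\ref{blowup}. In this proof, put $y=m(s)$.

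Suppose that $q>0$. By symmetry we may assume that $s\le0$. Put $z=g(0)$, fix a large $W$, and let $D=\ip{g(W)}{e_+}-\ip{g(-W)}{e_-}$. Then
\[
\Var(g;[-W,W])\ge\ip{y-g(-W)}{e_-}+|z-y|+\ip{g(W)-z}{e_+}=D-q+F,
\]
where $F=(|z-y|-\ip{z-y}{e_-})+(q-\ip zv)$. If $\liminf F\le0$, then along a subsequence $z\to v/q$ and the limit of $z-y$ is a multiple of $e_-$. This is impossible, since $y$ tends to a multiple of $e_-$ and $v$ is not parallel to $e_-$. So $F\ge c>0$, with $c$ independent of $W$.

On $[-W,W]$ replace $g$ by $m+h$. Here $h$ is piecewise affine, agrees with $g-m$ at $\pm W$, vanishes at $\pm W/2$, and equals $v/q$ at $0$. This gives a loop based at $-W/2$. Its variation on $[-W,W]$ is $D-q+O(1/W)+o(1)$. For large $W$ this contradicts the optimality of $g$.

So $q=0$ and $m'=e+o(1)$ on $[s,s+10]$. For $u=s+10\alpha$, $0\le\alpha\le1$, put $\tilde g(u)=(1-\alpha)y+\alpha g(s+10)$. Then
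\[
|\tilde g(u)-m(u)|\le\alpha+|(1-\alpha)m(s)+\alpha m(s+10)-m(u)|\le\alpha+o(1)\,\alpha(1-\alpha)\le1 .
\]
By optimality, the trace of $g$ begins with the segment from $y$ to $g(s+10)$. This segment is longer than $8$, and its direction $f$ satisfies $\ip fe>0.99$. In the same way, the trace ends with the segment from $g(s+L-10)$ to $y$.

Thus the horseshoe contains $g(u)$ for $u\in[s+10,s+L-10]$. It also contains $\tilde g(u)$ for $u\in[s+1.5,s+10]$. For $u\in[s,s+1.5]$, its end $y+f$ covers $m(u)$, because
\[
|m(u)-y-f|^2\le1-1.9(u-s)+(u-s)^2\le1 .
\]
The other end is treated in the same way. So the horseshoe covers $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
(i) For small $\eps$, every point $p\in\Sigma$ has a neighborhood in $\Sigma$ that is an arc. Otherwise, take a sequence of counterexamples, mark $\sigma(p)$, and apply Lemma~\ref{far} or Lemma~\ref{near} with cuts far enough on both sides. So $\Sigma$ is an arc or a simple closed curve. Marking $s_0$ and applying Lemma~\ref{near} shows that $\Sigma$ has ends.

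(ii) The same argument shows the following for small $\eps$. For every $u$ there are cuts $s<u-10$ and $t>u+10$, with $t-s<L$, such that $X[s,t]$ is an arc from $a_s$ to $a_t$ satisfying~\eqref{monotone}. Hence $X$ is a simple closed curve on which $\sigma$ has degree one. By Lemma~\ref{near} its length is $\Lambda+2$. Let $x\colon\R\to X$ now be its periodic arc length parametrization with $x(0)=y$. Then $\Sigma=x([1,\Lambda+1])$.

Lift $\sigma\circ x$ to a real function $\tilde\sigma$ with $|\tilde\sigma(0)-s_0|<2$. For every $u$, choose $\tau(u)$ such that $g(u)=x(\tau(u))$ is a point of $X$ nearest to $m(u)$ and $|\tilde\sigma(\tau(u))-u|<2$. Then $\tau(s_0)=0$ and $\tau(s_0+L)=\Lambda+2$. Adding the inequalities $|g(u)-m(u)|^2\le|g(u')-m(u)|^2$ and $|g(u')-m(u')|^2\le|g(u)-m(u')|^2$ gives
\[
\ip{g(u')-g(u)}{m(u')-m(u)}\ge0 .
\]
For $u<u'\le u+1$, comparison with~\eqref{monotone} yields $\tau(u)\le\tau(u')$. So $\tau$ is nondecreasing, and $g$ is a loop based at $s_0$. With Lemma~\ref{covers} we get
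\[
\ell\le\Var g\le\Lambda+2\le\ell .
\]
Hence $\Lambda=\ell-2$, and every horseshoe is a minimizer. Moreover, $g$ is optimal and $\Var(g;[s_0,u])=\tau(u)$ for all $u\in[s_0,s_0+L]$. So $x|_{[0,\ell]}$ is the trace of $g$, and $\Sigma$ is a horseshoe.
\end{proof}

\section{Applications}\label{applications}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\theta<\pi/3$ be a positive bound for the turns at the corners, and take $\eps$ from Theorem~\ref{uniform}. For small $r$, a parameter interval of length $2r/\eps$ contains at most one corner. Let $\omega$ be the tangent wedge at that corner, or a tangent line if there is none. By uniform continuity, $|m'-\omega'|\le\eps^2/2$ on the interval, and so $|m-\omega|\le\eps r$ there.

There is $\delta>0$ such that $|m(s)-m(t)|\ge|s-t|/2$ for $|s-t|\le\delta$. For $\dist(s-t,L\Z)\ge\delta$, the distance $|m(s)-m(t)|$ has a positive lower bound. This gives (F2) for small $r$. So $m$ is strongly flat.
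\end{proof}

The \emph{reach} of $M$ is the largest $R$ such that every point of $B_R(M)$ has a unique nearest point in $M$.

\begin{corollary}\label{reach}
There is an absolute constant $C_0$ with the following property. For every $d$ and every simple closed curve in $\R^d$ with reach at least $C_0r$, the minimizers are exactly the horseshoes.
\end{corollary}

\begin{proof}
A closed curve of reach $R$ is $C^{1,1}$ with $|m''|\le1/R$~\cite{CKS}, so $L\ge2\pi R$. Two of its points at distance $\delta<2R$ are joined by an arc of length at most $2R\arcsin\frac\delta{2R}\le\frac\pi2\delta$~\cite{BLW}. If $R\ge r/\eps^3$, these facts give strong flatness, with tangent lines as wedges. Apply Theorem~\ref{uniform} with $\theta=\pi/6$.
\end{proof}

\paragraph{Snowflakes.} Start with a regular polygon whose turns are at most $\alpha$. Repeatedly replace every side by four equal segments with turns $\alpha,-2\alpha,\alpha$. If $\alpha>0$ is small enough, then for all small $r$ the minimizers for the limit curve are simple arcs.

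Indeed, let $h_j$ be the side length of the $j$-th polygon. In the natural parametrization, the limit curve stays within $C\alpha h_j$ of this polygon. Choose $n$ with $4r/\eps\le h_n<16r/\eps$, and scale the parameter so that the $n$-th polygon has unit speed. Then (F1) holds for $\alpha\ll\eps^2$. For (F2), take the largest $j\le n$ for which the two parameters lie on the same side or on adjacent sides. If $j=n$, the distance is at least $(r/\eps)\cos\alpha-2\eps r$. If $j<n$, it is at least $(\frac14\cos\alpha-2C\alpha)h_j\ge r/(2\eps)$. If there is no such $j$, it is at least $h_0/2$. So Theorem~\ref{uniform}(i) applies.

\begin{corollary}
Let $M$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(i)] Suppose that $M$ is piecewise $C^2$, with turns $\theta_j$ at the corners. Put $V=\Var m'=\int_M\kappa+\sum_j2\sin(\theta_j/2)$. Then $\Lambda_r=L-(2+V)r+o(r)$.
\item[(ii)] If $M$ is $C^3$ and $\kappa>0$, then~\eqref{expansion} holds. The base $s$ of any optimal loop satisfies $\kappa(s)=\min\kappa+O(\sqrt r)$.
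\end{itemize}
\end{corollary}

\begin{proof}
Let $g$ be a loop based at $s$. Let $f$ and $h$ be Lipschitz maps from $[s,s+L]$ to the closed unit ball, with $h$ vanishing at the ends. Integration by parts gives the first inequality below, and the loop $m+rh$ gives the second:
\begin{equation}\label{bounds}
\Var g\ge\int\ip f{m'}-r\int|f'|,\qquad\qquad
\ell_r\le L+r\int\ip{m'}{h'}+\frac{r^2}2\int|h'|^2 .
\end{equation}

(i) Taking mollifications of $m'$ for $f$ gives $\ell_r\ge L-Vr$. If $s$ is not a corner, the infimum of $\int\ip{m'}{h'}$ over all $h$ is $-V$. So $\ell_r\le L-Vr+o(r)$.

(ii) Put $k=\kappa(s)$ and $\delta=\sqrt{2r/k}$. Let $f=m'$ on $[s+\delta,s+L-\delta]$, extended continuously by constants. Uniformly in $s$,
\[
\Var g\ge L-\frac{k^2\delta^3}3-r\Big(\int_M\kappa-2k\delta\Big)+O(r^2)=L-r\int_M\kappa+\frac43k\delta r+O(r^2).
\]
For the upper bound, let $n$ be the principal normal and take $h=\varphi n$. Here $\varphi=1-(1-t/\delta)^2$ at distance $t\le\delta$ from the ends, and $\varphi=1$ elsewhere. Then $\ip{m'}{h'}=-\varphi\kappa$, and
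\[
\ell_r\le L-r\int_M\kappa+\frac23k\delta r+\frac{4r^2}{3\delta}+O(r^2)=L-r\int_M\kappa+\frac43k\delta r+O(r^2).
\]
Since $k\delta r=\sqrt{2k}\,r^{3/2}$, both claims follow by minimizing over $s$.
\end{proof}

\begin{proposition}\label{sharp}
Let $M$ be a simple closed polygon with an angle less than $2\pi/3$. Then there is $c>0$ such that $\Lambda_r\le\ell_r-2r-cr$ for all small $r$.
\end{proposition}

\begin{proof}
The bound $\ell_r\ge L-Vr$ from~\eqref{bounds} does not use the angle condition. Let $h$ be piecewise affine, equal to $(e_+-e_-)/|e_+-e_-|$ at each vertex and to $0$ at the midpoint of one side. The polygon $m+rh$ has length $L-Vr+O(r^2)$. Near that midpoint it is within $O(r^2)$ of $m$. So a piece of length $2r-O(r^2)$ can be removed there without losing the covering.

Let $m(u_0)$ be a vertex with angle less than $2\pi/3$. There $|e_+-e_-|>1$, so the point $z=m(u_0)+rh(u_0)$ alone covers $m([u_0-r,u_0+r])$. Replace the part of $m+rh$ over this interval by the Steiner tree of its two ends and $z$. After scaling by $1/r$, these three points converge to the vertices of an isosceles triangle with all angles less than $2\pi/3$. So the replacement saves a fixed positive multiple of $r$.
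\end{proof}

\section{Conclusion}

Our argument gives no explicit value of $C_0$ in Corollary~\ref{reach}. In particular, it does not improve the constant $5$ of~\cite{CT} for convex planar curves. It would be interesting to find the best constant for all curves, and to see whether it depends on the dimension.

Theorem~\ref{main} and Proposition~\ref{sharp} leave open the case of an angle equal to $2\pi/3$. There $q=1$, and the gain in Lemma~\ref{far} vanishes to first order. We also do not know whether Theorem~\ref{main} holds for every Lipschitz curve whose tangent directions locally differ by at most a fixed angle $\theta<\pi/3$.

\begin{thebibliography}{99}
\bibitem{ACMN} E.~Alvarado, L.~Catalano, T.~Merch\'an, L.~Naples. Asymptotics of maximum distance minimizers. arXiv:2309.08055.
\bibitem{AGN} E.~Alvarado, S.~Ghinassi, L.~Naples. Minimizers of the maximum distance problem via an analyst's traveling salesperson algorithm. arXiv:2603.14119.
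\bibitem{BCT} M.~Basok, D.~Cherkashin, Y.~Teplitskaya. Inverse maximal and average distance minimizer problems. arXiv:2212.01903.
\bibitem{BLW} J.-D.~Boissonnat, A.~Lieutier, M.~Wintraecken. The reach, metric distortion, geodesic convexity and the variation of tangent spaces. \emph{J. Appl. Comput. Topol.} 3 (2019).
\bibitem{BOS} G.~Buttazzo, E.~Oudet, E.~Stepanov. Optimal transportation problems with free Dirichlet regions. In \emph{Variational Methods for Discontinuous Structures}, Birkh\"auser, 2002.
\bibitem{CKS} J.~Cantarella, R.~Kusner, J.~Sullivan. On the minimum ropelength of knots and links. \emph{Invent. Math.} 150 (2002).
\bibitem{CGST} D.~Cherkashin, A.~Gordeev, G.~Strukov, Y.~Teplitskaya. Maximal distance minimizers for a rectangle. arXiv:2106.00809.
\bibitem{CT} D.~Cherkashin, Y.~Teplitskaya. On the horseshoe conjecture for maximal distance minimizers. \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1015--1041.
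\bibitem{survey} D.~Cherkashin, Y.~Teplitskaya. An overview of maximal distance minimizers problem. arXiv:2212.05607.
\bibitem{Fal} K.~Falconer. \emph{The Geometry of Fractal Sets}. Cambridge University Press, 1985.
\bibitem{Fed} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.
\bibitem{MPS} M.~Miranda Jr., E.~Paolini, E.~Stepanov. On one-dimensional continua uniformly approximating planar sets. \emph{Calc. Var. Partial Differential Equations} 27 (2006).
\bibitem{PS} E.~Paolini, E.~Stepanov. Qualitative properties of maximum distance minimizers and average distance minimizers in $\R^n$. \emph{J. Math. Sci.} 122 (2004).
\bibitem{RTW} J.~H.~Rubinstein, D.~A.~Thomas, N.~C.~Wormald. Steiner trees for terminals constrained to curves. \emph{SIAM J. Discrete Math.} 10 (1997).
\bibitem{T} Y.~Teplitskaya. Open problems on Steiner trees and maximal distance minimizers. arXiv:2511.18217.
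\end{thebibliography}

\end{document}
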